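# A short proof of the classification of $H_1$-negative involutions on tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Connolly, Davis and Khan classified the proper actions of $\mathbb Z^n\rtimes\{\pm1\}$ on contractible $n$-manifolds in terms of Cappell's UNil groups. They deduced exactly when an involution of the torus acting by $-1$ on $H_1$ must be standard. We give a short proof of both theorems in all dimensions. We first prove local linearity by compactifying at infinity. The classification then reduces to ordinary obstruction theory, a homology calculation on one graph, and a surgery argument that is the same for every $n\ge4$.

## 1. Introduction

Manifolds are topological. An involution $\sigma$ of $N$ is *$H_1$-negative* if $\sigma_*=-1$ on $H_1(N)$. The *standard* example is $x\mapsto -x$ on $T^n=\mathbb R^n/\mathbb Z^n$.

**Theorem A** ([CDK1, Theorem 1.1]). *Let $\sigma$ be an $H_1$-negative involution of a closed manifold $N\simeq T^n$.*

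1. *It has exactly $2^n$ fixed points.*
2. *If $n\equiv0,1\pmod4$ or $n=2,3$, it is topologically conjugate to the standard involution.*
3. *If $n\equiv2,3\pmod4$ and $n>3$, there are infinitely many conjugacy classes of such involutions. All are smoothable, locally linear, and isovariantly homotopy equivalent to the standard one.*

Put $P=\frac12\mathbb Z^n$ and $s_p(x)=2p-x$. The group $\Gamma=\Gamma_n=\mathbb Z^n\rtimes\{\pm1\}$ consists of the integer translations and the point reflections $s_p$, $p\in P$. Its orientation character $w$ is trivial on translations and equals $\varepsilon=(-1)^n$ on each $s_p$.

A *$\Gamma$-manifold* will mean a contractible $n$-manifold without boundary, with a proper $\Gamma$-action. Let $\mathcal S(\Gamma)$ be the set of their $\Gamma$-homeomorphism classes.

Let $\tilde X$ be $\mathbb R^n$ minus the open balls of radius $1/8$ about the points of $P$, and put $X=\tilde X/\Gamma$. For $n\ge4$ and $\theta\in L_{n+1}(\Gamma,w)$, Wall realization gives a homotopy equivalence $X_\theta\to X$ that is the identity on the boundary. Coning off each boundary sphere of the induced $\Gamma$-cover gives a $\Gamma$-manifold $M_\theta$.

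Put $U=\mathrm{UNil}_{n+1}(\mathbb Z;\mathbb Z^\varepsilon,\mathbb Z^\varepsilon)$. Cappell's maps give
$$\beta:\bigoplus_{(D)}U\longrightarrow\bigoplus_{(D)}L_{n+1}(D,w)\longrightarrow L_{n+1}(\Gamma,w),$$
where $(D)$ runs over the conjugacy classes of maximal infinite dihedral subgroups of $\Gamma$.

**Theorem B** ([CDK1, Theorem 1.2]). *For $n\ge4$, the map $u\mapsto M_{\beta(u)}$ is a bijection $\bigoplus_{(D)}U\to\mathcal S(\Gamma)$ sending $0$ to $\mathbb R^n$. Thus $\mathcal S(\Gamma)$ is a point for $n\equiv0,1\pmod4$ and is countably infinite otherwise.*

### Previous work

Both theorems are due to Connolly, Davis and Khan [CDK1], who credit Weinberger with the use of UNil to construct exotic examples. Their sequel [CDK2] extends Theorem B to many other groups for $n\ge5$. It reuses the Smith theory and the isovariance theorem of [CDK1], together with the end theory of Quinn and Siebenmann.

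Lück [Lü] and Davis–Lück [DL2] study existence and uniqueness of models with cone neighbourhoods of the singular points. Their manifold results also assume $n\ge5$. Kremer [Kr] streamlines some of their calculations using structure spectra, to construct actions of odd prime order. To my knowledge, [CDK1] is the only earlier proof covering all dimensions.

### What is new

The new contribution is the proof. It quotes no result of the five papers just mentioned, and it makes these replacements.

| Step | In [CDK1] | Here |
|---|---|---|
| Fixed points | Local and global Smith theory | Brouwer and Borsuk–Ulam on a compactification |
| Local structure | Stratified tameness and end theorems; local linearity follows from the final calculation | The open collar theorem, at the outset |
| Homotopy type | Equivariant CW type, then deformation of equivariant maps to isovariant ones | Obstruction theory and Shapiro's lemma |
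| $L$-theory | Comparison of two assembly maps; a mapping cylinder model for $E_{\rm vc}\Gamma$ | One incidence graph, with the structure spectrum as coefficients |
| Dimension four | Homology structure sets and weak collars | No separate argument |
| Infinitely many involutions | Computation of the equivariant self-equivalences and their action | Counting nonzero coordinates |

The deep general inputs are shared with [CDK1]: topological surgery, the Farrell–Jones theorem, and the results on UNil. We use the rigidity of tori in every dimension, including for Theorem A(1), where [CDK1] does not need it.

The compactification is borrowed from Kirby's torus trick [Ki]. Section 4 is related to the uniqueness results of [Lü], and the graph in Section 5 is in the spirit of [LW]. The use of surgery on $X$, the Whitehead group calculation, and the smoothing argument for $n\le3$ follow [CDK1].

## 2. Standard results used

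**(Q1) Tori.** A closed manifold homotopy equivalent to $T^n$ is homeomorphic to $T^n$. See [HW] for $n\ge5$, [FQ, §11.5] for $n=4$, and [Wd1, MT] for $n=3$.

**(Q2) Open collars.** Let $C$ be a one-ended $n$-manifold, $n\ge4$, with $\partial C\cong\mathbb{RP}^{n-1}$. Suppose that $\partial C\to C$ is a homotopy equivalence, that $\pi_1$ is stable at infinity, and that $\pi_1(\infty)\to\pi_1(C)$ is an isomorphism. Then $C\cong\partial C\times[0,\infty)$ rel boundary. This is a special case of [Si] for $n\ge5$ and of [G, Theorem 3.3] for $n=4$.

**(Q3) Surgery** [Wa; KS; FQ, §§7.1, 11.3]. Let $Q$ be a compact $m$-manifold, $m\ge4$, whose components have virtually abelian fundamental groups.

- A degree one normal map to $Q$ that is a homotopy equivalence on the boundary and has zero obstruction is normally bordant rel boundary to a homotopy equivalence.
- Every element of $L_{m+1}(Q)$ is the obstruction of a normal bordism rel boundary from $\mathrm{id}_Q$ to a homotopy equivalence. The bordism can be chosen smooth if $Q$ is smooth and $m\ge5$.
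- An $h$-cobordism rel boundary on $Q$ with zero torsion is a product.

**(Q4) Assembly** [Ra, §§14, 17, 18, Appendix A; WW; KT]. For spaces $Z$ with an orientation double cover, there is a natural map of spectra $\mathbf H(Z)\to\mathbf L(Z)$. Here $\mathbf L(Z)$ is the periodic quadratic $L$-spectrum of the fundamental groupoid. The functor $\mathbf H$ preserves homotopy colimits and gives the twisted homology groups $H_*(Z;\mathbb L)$, where $\mathbb L=\mathbf L(\mathrm{pt})$. The map is an equivalence for a point and for an untwisted circle [Sh].

Write $\mathbf S(Z)$ for its cofibre and $\mathbb S_*=\pi_*\mathbf S$. For spaces, pairs or maps, there is an exact sequence
$$\cdots\to H_j(-;\mathbb L)\to L_j(-)\to\mathbb S_j(-)\to H_{j-1}(-;\mathbb L)\to\cdots.\tag{1}$$

For $n\ge4$ and $k=0,1$, let $\mathcal N_k$ be the set of bordism classes of degree one normal maps to $X\times I^k$ that are homeomorphisms over $X\times\partial I^k$. No condition is imposed over $\partial X\times I^k$. The relative surgery obstruction is the composite
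$$\mathrm{ob}:\mathcal N_k\cong H_{n+k}(X,\partial X;\mathbb L\langle1\rangle)\to H_{n+k}(X,\partial X;\mathbb L)\to L_{n+k}(X,\partial X).$$

**(Q5) Farrell–Jones** [BL1, BL2]. A functor $\mathbf F$ from $\Gamma$-orbits to spectra defines a $\Gamma$-homology theory with $H^\Gamma_*(\Gamma/G;\mathbf F)=\pi_*\mathbf F(\Gamma/G)$ [DL1]. Let $E$ be a $\Gamma$-CW complex such that $E^G$ is contractible for virtually cyclic $G$ and empty otherwise. If $\mathbf F$ is the $w$-twisted $L^{\langle-\infty\rangle}$-spectrum of the action groupoid, then $H^\Gamma_*(E;\mathbf F)\to H^\Gamma_*(\mathrm{pt};\mathbf F)$ is an isomorphism.

**(Q6) UNil.** Let $D=C_2*C_2$, with $w=\varepsilon$ on both generators. Let $\square$ be the square of inclusions of $1,C_2,C_2,D$. The composite $U\to L_{n+1}(D,w)\to L_{n+1}(\square)$ is an isomorphism [Ca, Theorems 2 and 5]. The group $U$ is zero for $n\equiv0,1\pmod4$ and countably infinite otherwise [CK, CD, CR, BR].

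**(Q7) Low dimensions.** Manifolds of dimension at most three have unique smoothings up to diffeomorphism. For $n\le3$, an involution of $S^n$ with exactly two fixed points is conjugate to a linear one [CoK, HS, Li, Ru]. A smooth involution of $T^n$, $n\le3$, preserves a flat metric, by averaging and uniformization for $n\le2$ and by [MS] for $n=3$.

**Decorations.** Every subgroup of $\Gamma$ is isomorphic to some $\mathbb Z^m$ or $\Gamma_m$. The groups $\mathbb Z^k$ and $C_2\times\mathbb Z^k$ have zero Whitehead group [Ba, Chapter XII]. Moreover,
$$\Gamma_m=\Gamma_{m-1}*_{\mathbb Z^{m-1}}\Gamma_{m-1},$$
and $\mathbb Z[\mathbb Z^j]$ is regular noetherian with $\tilde K_0=0$. Waldhausen's exact sequence [Wd2] therefore shows that $\mathrm{Wh}(\Gamma_{m-1}\times\mathbb Z^k)^2\to\mathrm{Wh}(\Gamma_m\times\mathbb Z^k)$ is onto.

By induction, $\mathrm{Wh}(G\times\mathbb Z^k)=0$ for all $G\le\Gamma$ and $k\ge0$. The Bass–Heller–Swan formula and the Rothenberg sequences then show that all $L$-theory decorations agree for these groups. We omit them.

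## 3. Local linearity

Theorem A is trivial for $n=0$, so assume $n\ge1$.

**Proposition 1.** *On any $\Gamma$-manifold $M$, each $s_p$ is conjugate to $-\mathrm{id}$ on $\mathbb R^n$.*

*Proof.* The torsion-free group $\mathbb Z^n$ acts freely. The quotient is homotopy equivalent to $T^n$, and is closed because $H_n\ne0$. By (Q1) and a linear change of coordinates, we may assume that $M=\mathbb R^n$ with $\mathbb Z^n$ acting by the usual translations.

Let $s$ be the homeomorphism by which $s_p$ acts. Then $s(x+v)=s(x)-v$ for $v\in\mathbb Z^n$, so $s(x)+x$ is periodic and hence bounded. Thus $s$ extends to the radial compactification $D^n$ of $\mathbb R^n$, acting antipodally on $S^{n-1}$.

By Brouwer's theorem, $s$ has a fixed point $x$, necessarily interior. Suppose that $y$ is another. Give $S^n$ the antipodal action. The constant map $S^n\to\{y\}\subset D^n-x$ is equivariant. The inclusion $S^{n-1}\subset D^n-x$ is a homotopy equivalence, and $S^n$ is a free $C_2$-complex. So we can deform this map equivariantly into $S^{n-1}$, one orbit of cells at a time. This contradicts the Borsuk–Ulam theorem. Hence $x$ is the only fixed point.

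For $n\le3$, apply (Q7) to the one-point compactification of $\mathbb R^n$.

For $n\ge4$, put $C=(D^n-x)/s$. It has one end. The inclusion $\partial C\to C$ is a homotopy equivalence, because its double cover is.

To check the condition at infinity, choose connected invariant open neighbourhoods $O_1\supset O_2\supset\cdots$ shrinking to $x$, with $O_{i+1}$ contained in a ball inside $O_i$. Sets of the form $B\cup sB$, for small balls $B$ about $x$, will do. Each group $G_i=\pi_1((O_i-x)/s)$ maps onto $\pi_1C=C_2$, with kernel $\pi_1(O_i-x)$. This kernel dies in $G_{i-1}$, since a punctured ball is simply connected. So the image of $G_i$ in $G_{i-1}$ maps isomorphically onto $\pi_1C$, as (Q2) requires.

It follows that $D^n-x$ is equivariantly homeomorphic to $S^{n-1}\times[0,\infty)$. Taking one-point compactifications finishes the proof. ∎

Distinct reflections have distinct fixed points, because their product is a nonzero translation. So the singular set of $M$ is equivariantly identified with $P$.

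Choose a $\Gamma$-invariant family of disjoint closed balls about these points, each round in a linear chart. Removing their interiors leaves a free cocompact $\Gamma$-space $V$, which we call an *exterior* of $M$. Its boundary is a union of antipodal spheres $S_p$, $p\in P$. Coning off these spheres recovers $M$.

## 4. The homotopy type of an exterior

In Sections 4–6, assume $n\ge4$.

**Proposition 2.** *For any exterior $V$, there is exactly one $\Gamma$-homotopy class of $\Gamma$-maps of pairs $(\tilde X,\partial\tilde X)\to(V,\partial V)$. These maps are $\Gamma$-homotopy equivalences of pairs.*

*Proof.* By van Kampen's theorem and excision, $V$ is simply connected and $\tilde H_*(V)=\bigoplus_p\tilde H_*(S_p)$. Hence $V\simeq\bigvee_pS_p$. A wedge of $(n-1)$-spheres has the same homotopy groups as their weak product through degree $2n-4\ge n$. Therefore
$$\pi_k(V)=\bigoplus_{p\in P}\pi_k(S_p)=\bigoplus_{p\in P/\Gamma}\mathrm{Ind}_{\langle s_p\rangle}^{\Gamma}\pi_k(S_p)\qquad(k\le n).\tag{2}$$

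Let $\mathcal B_k$ be the local system $\pi_k(V)$ on $X$. Let $\mathcal A_k$ be the local system on $\partial X$ given by $\pi_k(S_p)$ on the component at $p$. We claim that the composite
$$\delta:H^j(\partial X;\mathcal A_k)\to H^j(\partial X;\mathcal B_k)\to H^{j+1}(X,\partial X;\mathcal B_k)\tag{3}$$
is an isomorphism for $k\le n$ and $j\ge n-2$.

By Poincaré duality, it is, up to sign, the map $H_i(\partial X;\mathcal A_k^w)\to H_i(X;\mathcal B_k^w)$ with $i=n-1-j\le1$. In these degrees, homology with local coefficients is group homology. So the map is
$$\bigoplus_{p\in P/\Gamma}H_i(\langle s_p\rangle;\pi_k(S_p)^w)\longrightarrow H_i(\Gamma;\pi_k(V)^w).$$
The claim follows from (2) and Shapiro's lemma.

Triangulate the smooth manifold $X$. Any $\Gamma$-map of pairs sends the sphere about $p$ to $S_p$, since $S_p$ is the only boundary component preserved by $s_p$.

*Existence.* Choose a $\Gamma$-map $g:\partial\tilde X\to\partial V$. Since $V$ is $(n-2)$-connected, the only obstruction to extending $g$ is a class $o(g)\in H^n(X,\partial X;\mathcal B_{n-1})$. Altering $g$ on top cells by a class $d\in H^{n-1}(\partial X;\mathcal A_{n-1})$ changes $o(g)$ by $\pm\delta d$. By (3), some choice of $g$ extends to a $\Gamma$-map $f:\tilde X\to V$.

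Coning off $f$ and dividing by $\mathbb Z^n$ gives a map of tori $T^n\to M/\mathbb Z^n$. It is an isomorphism on $\pi_1$, so it has degree $\pm1$. Each cone point has just one preimage, so $f$ has degree $\pm1$ on each boundary sphere. Thus $f$ is a homotopy equivalence on the boundary and a homology equivalence between simply connected spaces. Hence $f/\Gamma$ is a homotopy equivalence of pairs.

*Uniqueness.* Let $f_0,f_1$ be two $\Gamma$-maps of pairs. Their boundary restrictions have a difference class $d\in H^{n-1}(\partial X;\mathcal A_{n-1})$. Both restrictions extend, so $\delta d=0$, and thus $d=0$. Choose a $\Gamma$-homotopy $h:\partial\tilde X\times I\to\partial V$ between them.

The obstructions to extending $f_0\cup h\cup f_1$ over $\tilde X\times I$ lie in
$$H^{k+1}(X\times I,\partial(X\times I);\mathcal B_k)=H^k(X,\partial X;\mathcal B_k),\qquad k=n-1,\ n.$$
We may alter $h$ on the cells $e^{k-1}\times I$ by any cocycle $d\in Z^{k-1}(\partial X;\mathcal A_k)$. For $k=n-1$, the cocycle condition ensures that the altered map still extends, into $\partial V$, over the top cells of $\partial\tilde X\times I$. The alteration changes the obstruction by $\pm\delta[d]$. By (3), we can kill the obstruction for $k=n-1$ and then the one for $k=n$. ∎

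Put $Y=V/\Gamma$. Inverting the equivalence gives a homotopy equivalence $(Y,\partial Y)\to(X,\partial X)$, well defined up to homotopy. We call it the *canonical structure* of $V$.

Coning off the equivalence, its inverse and the homotopies also gives the following.

**Corollary 3.** *Every $\Gamma$-manifold is isovariantly homotopy equivalent to $\mathbb R^n$.*

## 5. The structure group

Put $\mathbb S=\mathbb S_{n+1}(X,\partial X)$. Square brackets will denote the image in $\mathbb S$ of an element of $L_{n+1}(\Gamma,w)$ or of $L_{n+1}(X,\partial X)$.

**Proposition 4.** *The map $u\mapsto[\beta(u)]$ is an isomorphism $\bigoplus_{(D)}U\to\mathbb S$. The summand indexed by $(D)$ is the image of $L_{n+1}(D,w)$.*

*Proof.* For a $\Gamma$-space $Z$, put $Z_\Gamma=E\Gamma\times_\Gamma Z$, with the double cover given by $w$. Regard $\mathbf H,\mathbf L,\mathbf S$ as functors on orbits by evaluating them on $(\Gamma/G)_\Gamma=BG$. Consider the $\Gamma$-homology theory
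$$\mathcal H_*(Z)=H_*^\Gamma(Z;\mathbf S).$$
It has two properties.

(a) *It vanishes on $\Gamma/G$ when $G$ is trivial or infinite cyclic.* This is (Q4), since $w$ is trivial on such $G$.

(b) *For $E$ as in (Q5), the map $\mathcal H_*(E)\to\mathcal H_*(\mathrm{pt})$ is an isomorphism.* With coefficients $\mathbf L$, this is (Q5), because the action groupoid of $\Gamma/G$ includes naturally into the fundamental groupoid of $(\Gamma/G)_\Gamma$ as an equivalent subgroupoid. With coefficients $\mathbf H$, it holds because $H_*^\Gamma(Z;\mathbf H)=H_*(Z_\Gamma;\mathbb L)$ and $E$ is contractible. The five lemma gives it for $\mathbf S$.

*Step 1: fill in the balls.* Let $B$ be the union of the closed balls used to define $\tilde X$. The map
$$(X,\partial X)\simeq(\tilde X,\partial\tilde X)_\Gamma\longrightarrow(\mathbb R^n,B)_\Gamma$$
is an excision. It also induces equivalences of fundamental groupoids on both members of the pair. It is therefore an isomorphism on $H_*$ and $L_*$, and hence on $\mathbb S_*$. Collapsing $\mathbb R^n$ to a point and each ball to its centre gives
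$$\mathbb S\cong\mathbb S_{n+1}(P_\Gamma\to B\Gamma)=\mathcal H_{n+1}(P\to\mathrm{pt}).\tag{4}$$

*Step 2: replace the point by a graph.* Let $\Lambda$ be the set of lines through at least two points of $P$. The stabilizer of $\ell\in\Lambda$ is $D_\ell=\langle s_p\rangle*\langle s_q\rangle$, where $p,q$ are consecutive points of $P\cap\ell$. These points represent the two $D_\ell$-orbits in $P\cap\ell$.

An infinite dihedral subgroup is generated by two point reflections, so it preserves exactly one line. Hence $\ell\mapsto D_\ell$ is an equivariant bijection from $\Lambda$ to the maximal infinite dihedral subgroups.

Let $K$ be the graph with vertex set $P\sqcup\Lambda$ and an edge from $p$ to $\ell$ whenever $p\in\ell$. Its fixed sets are as follows.

- For $G=\langle s_p\rangle$, the set $K^G$ is the star of $p$.
- For $G$ infinite dihedral, it is one vertex.
- For $G$ not virtually cyclic, it is empty.

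The remaining subgroups are the trivial and infinite cyclic ones. Let $E'$ be the classifying space for their family. Since $(K*E')^G=K^G*(E')^G$, the join $E=K*E'$ satisfies the hypothesis of (Q5). Every cell of $E$ outside $K$ has trivial or infinite cyclic stabilizer. By (a), (b) and (4),
$$\mathbb S\cong\mathcal H_{n+1}(E,P)\cong\mathcal H_{n+1}(K,P).$$

*Step 3: split the graph into lines.* The graph $K$ is obtained from $P$ by attaching a cone on $P\cap\ell$ for each $\ell$. Excision gives
$$\mathcal H_{n+1}(K,P)\cong\bigoplus_{\ell\in\Lambda/\Gamma}\mathbb S_{n+1}\big(B\langle s_p\rangle\sqcup B\langle s_q\rangle\to BD_\ell\big).$$
Since $\mathbf S(\mathrm{pt})$ is contractible, each summand is $\mathbb S_{n+1}(B\square)$, with $\square$ as in (Q6). The square $B\square$ is a homotopy pushout, so its homology vanishes. Hence
$$\mathbb S_{n+1}(B\square)\cong L_{n+1}(\square)\cong U.$$

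The map from this summand to (4) is induced by inclusions of subgroups. By naturality of $\mathbf L\to\mathbf S$, the map $L_{n+1}(D_\ell,w)\to\mathbb S$ factors through the summand. By (Q6), its restriction to $U$ is an isomorphism onto that summand. ∎

**Corollary 5.** *The map $\mathrm{ob}:\mathcal N_0\to L_n(X,\partial X)$ is injective, and the sequence*
$$\mathcal N_1\xrightarrow{\ \mathrm{ob}\ }L_{n+1}(X,\partial X)\longrightarrow\mathbb S\longrightarrow0$$
*is exact.*

*Proof.* By Proposition 4, the map $L_{n+1}(X,\partial X)\to\mathbb S$ is onto. By (1), assembly is therefore injective in degree $n$.

The cofibre of $\mathbb L\langle1\rangle\to\mathbb L$ has homotopy only in degrees $\le0$, and $\dim X=n$. So $H_j(X,\partial X;\mathbb L\langle1\rangle)\to H_j(X,\partial X;\mathbb L)$ is injective for $j=n$ and bijective for $j=n+1$. Both assertions now follow from (Q4). ∎

## 6. Proof of Theorem B

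We construct a complete invariant $\rho:\mathcal S(\Gamma)\to\mathbb S$.

A *structure* is a homotopy equivalence $f:(Y,\partial Y)\to(X,\partial X)$ from a compact $n$-manifold. A *bordism* from $f$ to $f'$ is a degree one normal map
$$(W;Y,Y',J)\longrightarrow(X\times I;X\times0,X\times1,\partial X\times I)$$
extending them. We call $J$ its *side*.

A bordism has an obstruction $\mathrm{ob}(W)\in L_{n+1}(X,\partial X)$ [Wa, §3]. This obstruction is additive under stacking and changes sign under reversal. It vanishes if the maps on $W$ and $J$ are homotopy equivalences.

**Definition of $\rho$.** A structure $f$ has zero surgery obstruction in $L_n(X,\partial X)$. By Corollary 5, there is a bordism $W$ from $\mathrm{id}_X$ to $f$. Put
$$\rho(f)=[\mathrm{ob}(W)]\in\mathbb S.$$
Two choices of $W$ glue to an element of $\mathcal N_1$, so they give the same value. Homotopic structures also have the same value.

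For a $\Gamma$-manifold $M$, let $\rho(M)=\rho(f)$, where $f$ is the canonical structure of an exterior.

We check that the choice of exterior does not matter. Any two exteriors lie in the interior of a third. So it suffices to compare quotients $Y\subset\mathrm{int}\,Y'$, where $Y'=Y\cup A$. The region between two nested locally flat balls is an $h$-cobordism, by van Kampen's theorem and excision. Hence $A$ is an $h$-cobordism.

Retracting $A$ onto $\partial Y$ gives $r:Y'\to Y$. By Proposition 2, $fr$ is the canonical structure on $Y'$. Regard $W=Y'\times I$ as a bordism from $Y\times0$ to $Y'\times1$, with side $A\times0\cup\partial Y'\times I$. Map it to $X\times I$ by $(fr,\tau)$, where $\tau:W\to I$ is $0$ on the first end and $1$ on the second. This is a homotopy equivalence on $W$ and on its side. So $\rho(f)=\rho(fr)$.

**Injectivity of $\rho$.** Suppose that $\rho(M)=\rho(M')$. Choose exteriors $V,V'$ with quotients $Y,Y'$. Stack a bordism from $Y$ to $X$, an element of $\mathcal N_1$, and a bordism from $X$ to $Y'$. By Corollary 5, we can choose the middle term so that the resulting bordism $W$ has zero obstruction.

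We improve $W$ rel its ends, using (Q3) and the exact sequence
$$L_{n+1}(\partial X)\to L_{n+1}(X)\to L_{n+1}(X,\partial X)\to L_n(\partial X).$$

1. The side $J$ has zero obstruction in $L_n(\partial X)$. Make $J\to\partial X\times I$ a homotopy equivalence by surgery, and attach the trace to $W$. This does not change the relative obstruction.
2. Now $W$ has an absolute obstruction in $L_{n+1}(X)$. It comes from some $\theta\in L_{n+1}(\partial X)$. Attach to $J$ a Wall realization of $-\theta$.
3. The absolute obstruction is now zero. Make $W\to X\times I$ a homotopy equivalence by surgery in the interior.

These operations are applied to manifolds of dimensions $n$ and $n+1$, so they are valid for $n=4$ too.

Now $J$ is an $h$-cobordism from $\partial Y$ to $\partial Y'$, and $W$ is an $h$-cobordism rel boundary from $Y\cup J$ to $Y'$. Since $\mathrm{Wh}(\Gamma)=0$, it is a product. Passing to its $\Gamma$-cover gives a $\Gamma$-homeomorphism $V'\cong V\cup\tilde J$.

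Applying (Q2) to each component gives
$$J\cup\big(\partial Y'\times[0,\infty)\big)\cong\partial Y\times[0,\infty)\quad\text{rel }\partial Y.$$
Take the double cover of each component and then its one-point compactification. We see that attaching $\tilde J$ to $V$ and then coning has the same result as coning off $\partial V$ directly. Hence $M'$ and $M$ are $\Gamma$-homeomorphic.

**Conclusion.** By Proposition 2, the map $X_\theta\to X$ is the canonical structure of an exterior of $M_\theta$. The bordism that defines it has obstruction $\theta$. Therefore
$$\rho(M_{\beta(u)})=[\beta(u)].$$
Since $\rho$ is injective and $u\mapsto[\beta(u)]$ is bijective, the map $u\mapsto M_{\beta(u)}$ is well defined and bijective. It sends $0$ to $\mathbb R^n$. The cardinalities follow from (Q6) and the countability of $\Lambda$. ∎

*Remark.* Any two $\Gamma$-maps $M\to\mathbb R^n$ are $\Gamma$-homotopic along straight lines. Together with Corollary 3, this identifies $\mathcal S(\Gamma)$ with the equivariant structure set $\mathcal S_{\rm TOP}(\mathbb R^n,\Gamma)$ of [CDK1]. So we have computed that set too.

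## 7. Proof of Theorem A

Let $M$ be the universal cover of $N$, and let $s$ be a lift of $\sigma$. Conjugation by $s$ acts as $-1$ on the deck group $\mathbb Z^n$. The deck transformation $s^2$ commutes with $s$, so it is trivial. Thus the lifts of $1$ and $\sigma$ form a copy of $\Gamma$. This group acts properly, because its subgroup $\mathbb Z^n$ of index two does. So $M$ is a $\Gamma$-manifold. Conversely, every $\Gamma$-manifold $M$ gives an $H_1$-negative involution of the torus $M/\mathbb Z^n$.

**Part (1).** By Section 3, the fixed set of $\sigma$ is identified with $P/\mathbb Z^n$, which has $2^n$ points.

**Part (2).** For $n\ge4$, Theorem B gives a $\Gamma$-homeomorphism $M\cong\mathbb R^n$. Divide by $\mathbb Z^n$.

For $n\le3$, choose an exterior $V$ and smooth $V/\Gamma$. Its boundary components are diffeomorphic to $\mathbb{RP}^{n-1}$. Attaching linear discs to the double cover $V/\mathbb Z^n$ makes $(N,\sigma)$ smooth. By (Q7), $\sigma$ is an isometry of a flat torus. Since it acts by $-1$ on $H_1$, it has the form $x\mapsto c-x$. This is affinely conjugate to the standard involution.

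**Part (3).** Local linearity is Proposition 1, and the isovariant homotopy equivalence comes from Corollary 3. By Theorem B, $M\cong M_\theta$ for some $\theta$. Since $n\ge6$, we can choose $X_\theta$ smooth with boundary $\partial X$. Attaching linear discs to its double cover smooths $(N,\sigma)$.

It remains to distinguish infinitely many involutions. Let $\nu(M)$ be the number of nonzero coordinates of $\rho(M)$ in $\mathbb S=\bigoplus_{(D)}U$. We show that $\nu$ depends only on the conjugacy class of $(N,\sigma)$.

A conjugacy lifts to a homeomorphism $h:M\to M'$ that is equivariant with respect to some $a\in\mathrm{Aut}(\Gamma)$. This automorphism restricts to a matrix $A\in GL_n(\mathbb Z)$ on translations and sends $s_0$ to some $s_q$. So it is conjugation by the affine map $x\mapsto Ax+q$.

Identify $\tilde X$ with the blow-up of $\mathbb R^n$ in which each point of $P$ is replaced by its sphere of directions. The affine map then induces an $a$-equivariant homeomorphism of $\tilde X$, and hence a homeomorphism $\phi$ of $X$.

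If $f$ is the canonical structure of an exterior $V\subset M$, then the canonical structure of $h(V)$ is induced by $\phi fh^{-1}$. Composing a bordism with $\phi\times\mathrm{id}_I$ gives
$$\rho(M')=\pm\phi_*\rho(M).$$
The map $\phi_*$ carries the image of $L_{n+1}(D,w)$ onto the image of $L_{n+1}(a(D),w)$. By Proposition 4, it permutes the summands of $\mathbb S$. Hence $\nu(M')=\nu(M)$.

Finally, $U\ne0$ by (Q6). There are infinitely many summands, because lines with different directions lie in different $\Gamma$-orbits. So $\nu$ takes every nonnegative integer value, and there are infinitely many conjugacy classes. ∎
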